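\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Stability and rigidity of unique geodesics for Thompson's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C22; Secondary 51F99, 53C60}
\keywords{Geodesics, Thompson's metric, cones, isometries, webs}

\begin{abstract}
Lemmens and Roelands characterized the unique geodesics for Thompson's metric in terms of the boundary of the cone. We give a sharp quantitative form of their theorem and prove a converse. For cones of any dimension, approximate midpoints are compared, with optimal constants, to approximate midpoints in the tangent norm. For cones of finite dimension $n\geq 3$ we show that the unique geodesics determine the metric: a bijection between the interiors of two cones that matches up their unique geodesic lines is an isometry, unless the cones are simplicial or Lorentz cones. No continuity is assumed, and the additional maps in the two exceptional cases are determined. We also show that any two points are connected by a geodesic made of at most $n$ unique geodesic segments.
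\end{abstract}
\maketitle

\section{Introduction}
Thompson's metric $d_C$ was introduced in \cite{Tho} as a companion to Hilbert's projective metric, which Birkhoff \cite{Bi} had brought into the spectral theory of positive operators. Order-preserving homogeneous maps on a cone $C$ are nonexpansive in both metrics, which explains their role in nonlinear Perron--Frobenius theory \cite{LNBook}. Two points of $(C^\circ,d_C)$ are always connected by a geodesic, and usually by many.

The pairs with only one geodesic were identified by Lemmens and Roelands \cite[Theorem 4.3]{LR1}, after Lim \cite{Lim} had treated positive definite matrices. Their theorem says that the unique geodesics are the segments of the curves $t\mapsto e^tp+e^{-t}q$, where $p,q\in C$, $p+q\in C^\circ$, and the faces of $p$ and $q$ span subspaces with trivial intersection. They used it to prove that only simplicial cones are isometric to finite-dimensional normed spaces, and that isometries of strictly convex cones of finite dimension at least three are projectively linear. Later they found the affine span of the set of midpoints \cite{LR2}, and with Wortel they treated JB-algebras \cite{LRW}. Walsh determined all isometries between finite-dimensional cones \cite{Wa1} and all cones isometric to a Banach space \cite{Wa2}. For recent work on the Jordan algebra case see \cite{Ha,RT}.

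We strengthen the characterization of unique geodesics in two ways. The first is quantitative. In Section 3 we show that an intersection of Thompson balls lies between two explicit multiples of an intersection of balls in a tangent norm, and that both multiples are optimal. This contains the theorem of Lemmens and Roelands, and it also measures how far an almost geodesic can stray from a unique geodesic.

The second, which is our main result, is a converse. The characterization reads off the unique geodesics from the cone. We show that they determine the cone and its metric in turn. Let $C$ and $D$ be finite-dimensional cones with $\dim C\geq 3$, and let $f\colon C^\circ\to D^\circ$ be a bijection such that $f$ and $f^{-1}$ map unique geodesic lines onto unique geodesic lines. Theorem \ref{thm:main} says that $f$ is an isometry, unless $C$ is simplicial or a Lorentz cone, and it lists the maps that occur in those two cases. We do not assume that $f$ is continuous, or even that it respects the order of points on a line. Thus the two applications in \cite{LR1}, and Walsh's classification outside the two exceptional cases, depend only on the incidence structure of the unique geodesics.

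The proof occupies Sections 4--8. In Section 4 we connect any two points by a geodesic made of at most $\dim C$ unique geodesic segments. In Section 5 we show that every grid of unique geodesics is flat. Decomposable cones are treated in Section 6, indecomposable ones in Section 7, and the cases are combined in Section 8. The use of doubly ruled surfaces spanned by two extreme directions goes back to work on order isomorphisms \cite{Al,NS2}, see also \cite{AS}. Lines through extreme points were used to study isometries of Hilbert's metric in \cite{dlH,MT}.

\section{Thompson's metric}
Throughout, $C$ is a closed cone with nonempty interior in a normed space $V$, with $C\cap(-C)=\{0\}$. We write $x\leq y$ if $y-x\in C$, and $[x,y]$ for the order interval. Put $M(x/y)=\inf\{\beta>0\colon x\leq\beta y\}$ for $x\in C$ and $y\in C^\circ$. \emph{Thompson's metric} on $C^\circ$ is
\[
d_C(x,y)=\log\max\{M(x/y),M(y/x)\}.
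\]
Its closed balls are $B(x,s)=[e^{-s}x,e^sx]$. The \emph{tangent norm} at $m\in C^\circ$ is $\|w\|_m=\inf\{\lambda>0\colon w\in[-\lambda m,\lambda m]\}$, with closed balls $B_m(h,s)=[h-sm,h+sm]$.

Given $m,x\in C^\circ$ we write
\[
m=u+v,\qquad x=e^au+e^bv,\qquad \log_mx=au+bv.
\]
Here $u,v\in\partial C$ generate $C\cap\spn\{m,x\}$ if $m$ and $x$ are linearly independent. Otherwise $v=0$ and $b=a$. Then $d_C(m,x)=\max\{|a|,|b|\}=\|\log_mx\|_m$, and $t\mapsto e^{at}u+e^{bt}v$ is a geodesic of constant speed, see \cite[Section 3]{LR1}. We call it the \emph{canonical geodesic}.

For $p\in C$ let $V_p=\bigcup_{\lambda>0}[-\lambda p,\lambda p]$, the span of the face generated by $p$. It is constant on the relative interior of any line segment in $C$.

\begin{definition}
A \emph{splitting} of $x\in C^\circ$ is a pair $p,q\in C$ with $p+q=x$ and $V_p\cap V_q=\{0\}$. We allow $p=0$ or $q=0$.
\end{definition}

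From Section 4 on, all cones are finite-dimensional. An \emph{extreme vector} is a nonzero $u\in C$ with $V_u=\R u$. Every element of $C$ is a finite sum of extreme vectors. The cone is \emph{decomposable} if $C=C_1\oplus C_2$ for nonzero cones in complementary subspaces. It is \emph{simplicial} if it is linearly isomorphic to $\R^n_+$, and a \emph{Lorentz cone} if it is linearly isomorphic to $\{x\in\R^n\colon x_1\geq(x_2^2+\dots+x_n^2)^{1/2}\}$.

We write $[x]$ for the point of projective space given by $x$. The set $\Sigma_C=\{[x]\colon x\in C^\circ\}$ is a bounded open convex set in a suitable affine chart. A \emph{chord} is a nonempty intersection of $\Sigma_C$ with a line. We shall use the following local form of the fundamental theorem of projective geometry.

\begin{theorem}[Shiffman \cite{Sh}]\label{thm:shiffman}
Let $O$ be a connected open subset of the real projective plane, covered by an open set $\mathcal L$ of lines. A continuous injective map from $O$ to the projective plane that maps $L\cap O$ into a line for each $L\in\mathcal L$ is the restriction of a projective transformation.
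\end{theorem}

\section{A quantitative characterization of unique geodesics}
In this section $V$ may have any dimension.

\begin{theorem}\label{thm:balls}
Let $B(x_i,s_i)$, $i\in I$, be balls containing $m\in C^\circ$, with $0<s_i\leq s$, and let $K=\bigcap_iB_m(\log_mx_i,s_i)$. Then
\[
m+\frac{1-e^{-2s}}{2s}K\ \subseteq\ \bigcap_iB(x_i,s_i)\ \subseteq\ m+\frac{e^{2s}-1}{2s}K.
\]
For every $s$ both constants are optimal, already for the set of midpoints of two points in $\R^3_+$.
\end{theorem}
\begin{proof}
Call the constants $\kappa_-$ and $\kappa_+$. For $0\leq r\leq 2s$ we have
\begin{equation}\label{eq:exp}
\kappa_-r\leq 1-e^{-r}\leq e^r-1\leq\kappa_+r.
\end{equation}
Fix $i$ and write $m=u+v$ and $x_i=e^au+e^bv$, so that $|a|,|b|\leq s_i$. The order interval $B_m(\log_mx_i,s_i)$ has endpoints
\[
-(s_i-a)u-(s_i-b)v\quad\mbox{and}\quad(s_i+a)u+(s_i+b)v.
\]
The order interval $B(x_i,s_i)-m$ has endpoints
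\[
-(1-e^{-(s_i-a)})u-(1-e^{-(s_i-b)})v\quad\mbox{and}\quad(e^{s_i+a}-1)u+(e^{s_i+b}-1)v.
\]
By (\ref{eq:exp}) the second interval lies between $\kappa_-$ and $\kappa_+$ times the first. Now intersect over $i$.

In $\R^3_+$ take $m=(1,1,1)$, $x_1=(e^s,e^{-s},\cosh s)$, $x_2=(e^{-s},e^s,\cosh s)$ and $s_1=s_2=s$. Then $K=\{(0,0,w)\colon|w|\leq s\}$, while the two Thompson balls meet in $m+\{(0,0,w)\colon-\kappa_-s\leq w\leq\kappa_+s\}$.
\end{proof}

Let $x\neq y$ in $C^\circ$, put $d=d_C(x,y)$, and let $\gamma\colon[0,d]\to C^\circ$ be the canonical geodesic from $x$ to $y$ with unit speed. The equivalence of (i) and (iii) below is the theorem of Lemmens and Roelands.

\begin{corollary}\label{cor:unique}
The following are equivalent.
\begin{enumerate}[(i)]
\item There is only one geodesic segment connecting $x$ and $y$.
\item For some, or equivalently every, $0<t<d$, the vector $\gamma'(t)$ is an extreme point of the unit ball of $\|\cdot\|_{\gamma(t)}$.
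\item $\gamma(t)=e^tp+e^{-t}q$ for a splitting $(p,q)$ of $x$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $m=\gamma(t)$ and $h=\gamma'(t)$. Then $\log_mx=-th$ and $\log_my=(d-t)h$. By Theorem \ref{thm:balls}, $B(x,t)\cap B(y,d-t)=\{m\}$ if and only if $w=0$ is the only vector with $\|h+w/t\|_m\leq 1$ and $\|h-w/(d-t)\|_m\leq 1$. This says that $h$ is extreme. So (i) holds if and only if $h$ is extreme for every $t$.

We have $\|h\pm w\|_m\leq 1$ if and only if $\pm w\leq m+h$ and $\pm w\leq m-h$. So $h$ is extreme if and only if $V_{m+h}\cap V_{m-h}=\{0\}$. If $\gamma(t)=e^{at}u+e^{bt}v$, then
\[
m\pm h=(1\pm a)e^{at}u+(1\pm b)e^{bt}v,
\]
and the condition forces $|a|=|b|=1$. In that case $\gamma(t)=e^tp+e^{-t}q$, where $m+h=2e^tp$ and $m-h=2e^{-t}q$. Hence, for each $t$, extremality of $h$ is equivalent to (iii).
\end{proof}

Applied to two balls of the same radius, Theorem \ref{thm:balls} gives the size of the set of approximate midpoints.

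\begin{corollary}\label{cor:stable}
Let $m=\gamma(d/2)$, $h=\gamma'(d/2)$, $\epsilon\geq 0$ and $s=(1+\epsilon)d/2$. Put $\omega(\epsilon)=\sup\{\|w\|_m\colon\|h\pm w\|_m\leq 1+\epsilon\}$. Then
\[
\frac{1-e^{-2s}}{2(1+\epsilon)}\,\omega(\epsilon)\leq\sup_{z\in B(x,s)\cap B(y,s)}\|z-m\|_m\leq\frac{e^{2s}-1}{2(1+\epsilon)}\,\omega(\epsilon).
\]
\end{corollary}

So the approximate midpoints shrink to $m$ if and only if $\omega(\epsilon)\to 0$ as $\epsilon\to 0$, that is, $h$ is a strongly extreme point. In a unital $C^*$-algebra this holds uniformly for all unique geodesics. Indeed, after applying a linear isometry we may assume that $m=1$. An extreme $h$ then has $h^2=1$, and averaging $(h\pm w)^2\leq(1+\epsilon)^2$ gives $\omega(\epsilon)\leq(2\epsilon+\epsilon^2)^{1/2}$. Equality holds for $2\times 2$ matrices with $h\neq\pm1$, as one sees by taking $w$ to anticommute with $h$.

\section{Piecewise unique geodesics}
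From now on $n=\dim V<\infty$. A \emph{unique line} is a geodesic line all of whose segments are unique geodesics. By Corollary \ref{cor:unique} the unique lines are the curves $\{e^tp+e^{-t}q\colon t\in\R\}$ given by splittings. We call $p$ and $q$, up to positive factors, the \emph{ends} of the line. If one end is zero, the line is a ray. Otherwise it is of \emph{type I}. It is then a branch of a hyperbola and projects bijectively onto a chord, which we call a \emph{unique chord}. The type I lines over a given unique chord are multiples of one another.

The \emph{involution} of a unique line is the operator $\sigma$ on $V_p\oplus V_q$ that equals $1$ on $V_p$ and $-1$ on $V_q$. It is defined up to sign, and the line is an orbit of $e^{t\sigma}$. Unique lines are \emph{parallel} if they have the same involution.

\begin{lemma}\label{lem:step}
Let $n\geq 2$, let $u$ be an extreme vector, and let $x\in C^\circ$. Put $p=u/M(u/x)$ and $q=x-p$. Then $(p,q)$ is a splitting of $x$ with $p,q\neq 0$. Moreover, $x+su\in C^\circ$ if and only if $1+sM(u/x)=e^t$ for some $t\in\R$, and in that case
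\begin{equation}\label{eq:step}
x+su=e^{t/2}(e^{t/2}p+e^{-t/2}q).
\end{equation}
\end{lemma}
\begin{proof}
We have $q\in\partial C$. If $u\in V_q$, then $x\in V_q$, and so $q\in C^\circ$, which is false. Hence $V_p\cap V_q=\{0\}$. The rest follows from $x+su=(1+sM(u/x))p+q$.
\end{proof}

\begin{theorem}\label{thm:pieces}
Any two points of $C^\circ$ are connected by a geodesic that consists of at most $n$ unique geodesic segments.
\end{theorem}
\begin{proof}
Let $d=d_C(x,y)>0$, and put
\[
a=\frac{e^dx-y}{e^d-e^{-d}},\qquad b=\frac{y-e^{-d}x}{e^d-e^{-d}}.
\]
Then $a,b\in C$ and $a+b=x$. One of $a,b$ lies in $\partial C$, so $\dim(V_a\cap V_b)\leq n-1$. We show by induction on this dimension that $\dim(V_a\cap V_b)+1$ segments suffice.

The set $P=\{q\in C\cap V_a\colon x-q\in C\cap V_b\}$ is compact and convex, and it contains $a$. Let $q$ be an extreme point of $P$ and put $p=x-q$. If $w\in V_p\cap V_q$, then $q\pm\epsilon w\in P$ for small $\epsilon$, so $w=0$. Thus $z(t)=e^tp+e^{-t}q$ is a unique line. A direct computation gives
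\[
\frac{e^{d-t}z(t)-y}{e^d-e^{-d}}=a-\lambda(t)q,\qquad\frac{y-e^{t-d}z(t)}{e^d-e^{-d}}=b-\mu(t)p,
\]
where $\lambda(t)=(1-e^{-2t})/(1-e^{-2d})$ and $\mu(t)=(e^{2t}-1)/(e^{2d}-1)$.

Let $t$ be the largest number in $[0,d]$ for which $a'=a-\lambda(t)q$ and $b'=b-\mu(t)p$ lie in $C$. Then $d_C(z(t),y)\leq d-t$, so $z(t)$ lies on a geodesic from $x$ to $y$. If $t=d$ we are done.

Otherwise $q\notin V_{a'}$ or $p\notin V_{b'}$. Suppose the former; the other case is symmetric. The vector $q-a=b-p$ lies in $V_a\cap V_b$. It does not lie in $V_{a'}$, since $(q-a)+a'=(1-\lambda(t))q$ and $\lambda(t)<1$. So $V_{a'}\cap V_{b'}$ is a proper subspace of $V_a\cap V_b$, and the induction hypothesis applies to $z(t)$ and $y$.
\end{proof}

The bound is attained for $\R^n_+$. In logarithmic coordinates the unique lines have directions in $\{\pm1\}^n$, and the combinations of $n-1$ such vectors lie in finitely many hyperplanes.

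\section{Grids of unique geodesics}
We begin with a lemma about chords.

\begin{lemma}\label{lem:ruled}
Let $U\subseteq\R^2$ be a nonempty open convex set with $U+\R^2_+\subseteq U$, and let $G\colon U\to\Sigma_C$ be injective. Suppose that the nonempty sets $\ell_t=\{G(s,t)\colon(s,t)\in U\}$ and $k_s=\{G(s,t)\colon(s,t)\in U\}$, taken for fixed $t$ and fixed $s$ respectively, are chords.
\begin{enumerate}[(i)]
\item Either all these chords lie in one plane, or the $\ell_t$ and the $k_s$ lie on the two rulings of a nondegenerate quadric surface.
\item Whether $G(s_2,t)$ lies between $G(s_1,t)$ and $G(s_3,t)$ does not depend on $t$, as long as the three points are defined. The same holds with the variables interchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
Any finitely many $\ell_t$ are met by $k_s$ for all large $s$. If two of the $\ell_t$ are coplanar, their plane therefore contains $k_s$ for large $s$, and hence contains every $\ell_t$. Otherwise the transversals of three of the $\ell_t$ form one ruling of a quadric, and this ruling contains $k_s$ for large $s$. A line that meets three lines of one ruling belongs to the other. This proves (i).

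In the planar case the betweenness in (ii) means that $k_{s_2}$ separates $k_{s_1}$ from $k_{s_3}$ in the plane section of $\Sigma_C$. This does not involve $t$. In the other case the ruling containing the $k_s$ is a projective line. Its members that meet $\ell_t$ form a proper arc, ordered like $\ell_t$. These arcs are nested, so their betweenness relations agree.
\end{proof}

A \emph{grid} is an injective map $G\colon\R^2\to C^\circ$ such that all the sets $\ell_t=G(\R\times\{t\})$ and $k_s=G(\{s\}\times\R)$ are unique lines.

\begin{proposition}\label{prop:grid}
In a grid the lines $\ell_t$ are parallel. If $\sigma$ is their involution, there is a bijection $\alpha$ of $\R$ such that $G(s,t)=e^{\alpha(s)\sigma}G(0,t)$ for all $s$ and $t$.
\end{proposition}
\begin{proof}
If the grid lies in a two-dimensional subspace, then one family consists of rays and the other of type I lines, and the assertion is clear. So assume it does not. Then no two-dimensional subspace contains two lines of one family, since it would contain every line of the other.

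\emph{Step 1: reduction to continuous parameters.} Suppose that some $\ell_{t_0}$ is a ray, projecting to the point $o$. The other $\ell_t$ project to distinct chords that miss $o$. Each of these chords is seen from $o$ along the same set of lines, namely the projections of the $k_s$. Its endpoints lie on the two limiting lines of this set, which leaves at most four chords. This is absurd. So all $\ell_t$, and likewise all $k_s$, are of type I.

The chords under $\ell_t$ and $k_s$ are distinct, so they meet only in $[G(s,t)]$. It follows that $[G]$ is injective. By Lemma \ref{lem:ruled}(ii) we may reparametrize $s$ and $t$ so that $G$ is a homeomorphism in each variable. Thus
\[
G(s,t)=e^{\alpha(s,t)}p(t)+e^{-\alpha(s,t)}q(t),
\]
where $p(t),q(t)$ are the ends of $\ell_t$, and $\alpha(\cdot,t)$ is an increasing homeomorphism of $\R$ fixing $0$.

For $t_1<t_2<t_3$ the point $[G(s,t_2)]$ lies between $[G(s,t_1)]$ and $[G(s,t_3)]$. Letting $s\to\pm\infty$, we see that $[p(t)]$ and $[q(t)]$ move monotonically, possibly with pauses, along line segments. Hence $V_{p(t)}$ and $V_{q(t)}$ are constant on some open interval $J$. Let $\sigma$ be the corresponding involution.

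\emph{Step 2: $\alpha(s,t)$ does not depend on $t\in J$.} Let $P$ and $Q$ be the spans of $p(J)$ and $q(J)$. They are projections of $\spn k_0$, so they have dimension at most $2$, and $P\oplus Q$ contains the grid. Reversing $s$ if necessary, we may assume that $\dim Q=2$. Then $\spn k_s$ is the graph of a linear map $\lambda_s\colon Q\to P$, and
\begin{equation}\label{eq:lambda}
\lambda_s(q(t))=e^{2\alpha(s,t)}\lambda_0(q(t))\qquad(t\in J).
\end{equation}
The vectors $q(t)$, $t\in J$, have infinitely many directions. By (\ref{eq:lambda}), $\lambda_s$ is continuous in $s$ and tends to $0$ as $s\to-\infty$. We must show that $\lambda_s$ is a multiple of $\lambda_0$. If $\dim P=2$ this is clear, since $\lambda_0^{-1}\lambda_s$ has infinitely many eigendirections.

So let $P=\R p_0$ with $p_0\in C$, and regard the $\lambda_s$ as functionals. The projection of $k_s$ to $Q$ is a branch of $\{H_s=1\}$ for a nondegenerate quadratic form $H_s$. For $t\in J$ we have $H_s(q(t))=e^{2\alpha(s,t)}$ and $H_0(q(t))=1$. Hence $H_s\lambda_0=H_0\lambda_s$ as cubic forms.

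Suppose that some $\lambda_s$ is not a multiple of $\lambda_0$. Then $\lambda_0$ divides $H_0$, so there is a functional $\mu$ with $H_s=\lambda_s\mu$ for all $s$. Choose $c\in\ker\mu$ with $\lambda_0(c)>0$. As $H_s$ is nondegenerate, continuity gives $\lambda_s(c)>0$ for all $s$. The ends of $k_s$ are therefore $z_s=c+\lambda_s(c)p_0$ and a vector $w_s\in C\cap Q$ spanning $\ker\lambda_s$.

Letting $s\to-\infty$ gives $c\in C$, and so $c\in V_{z_s}$. As $k_s$ is a unique line, $c\notin V_{w_s}$. Thus $w_s$ lies on one of the two boundary rays of $C\cap Q$. By continuity $\ker\lambda_s$ is constant, a contradiction.

\emph{Step 3: conclusion.} We now have $G(s,t)=e^{\alpha(s)\sigma}G(0,t)$ for $t\in J$. The hyperbola branches $k_s$ and $e^{\alpha(s)\sigma}k_0$ share an arc, so they coincide. If $w$ is an end of $k_0$, it follows that $e^{\alpha\sigma}w\in C$ for all real $\alpha$. Hence both components of $w$ in $P\oplus Q$ lie in $C$, and $V_{e^{\alpha\sigma}w}=V_w$. So the faces of the forward and backward ends of $k_s$ do not depend on $s$. By symmetry the same is true for the $\ell_t$. We may therefore take $J=\R$ in Step 2.
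\end{proof}

\section{Preservers on decomposable cones}
Let $D$ be a second cone, in a finite-dimensional space $W$.

\begin{definition}
A \emph{preserver} is a bijection $f\colon C^\circ\to D^\circ$ such that $f$ and $f^{-1}$ map every unique line onto a unique line.
\end{definition}

Let $f$ be a preserver, and let $\gamma(t)=e^tp+e^{-t}q$ be a unique line in $C^\circ$. We can write
\[
f(\gamma(t))=T_\gamma(t)f(\gamma(0)),\qquad T_\gamma(t)=e^{\alpha(t)\sigma},
\]
where $\sigma$ is the involution of the image line and $\alpha$ is a bijection of $\R$. Since $f$ maps grids to grids, Proposition \ref{prop:grid} has the following consequence.
\begin{equation}\label{eq:transport}
\mbox{$T_\gamma$ is the same for all the parametrized lines $\gamma=G(\cdot,t)$ of a grid $G$.}
\end{equation}

Suppose that $C=C_1\oplus C_2$, where for the moment $C_2=\{0\}$ is allowed. The splittings of $x=x_1+x_2$ are the sums of splittings $(p_i,q_i)$ of the $x_i$. The nonzero vectors $w_1,\ldots,w_N$ among $p_1,q_1,p_2,q_2$ are linearly independent. We call
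\[
\Phi=\Big\{\sum_je^{z_j}w_j\colon z\in\R^N\Big\}
\]
a \emph{flat} and identify it with $\R^N$. For every sign vector $h\in\{\pm1\}^N$, the lines $z+\R h$ are unique lines. Two sign vectors $h\neq\pm h'$ give grids $z+sh+th'$. Every unique line lies in a flat in this way. A flat contains, through each of its points, the ray and the \emph{twisted line} $e^tx_1+e^{-t}x_2$.

\begin{lemma}\label{lem:central}
The images under $f$ of the twisted lines are parallel. Their involution $\sigma$ is defined on all of $W$ and satisfies $(1\pm\sigma)D\subseteq D$. The same holds for the images of the rays.
\end{lemma}
\begin{proof}
The twisted lines through two points of a unique line either coincide or belong to a grid. By Theorem \ref{thm:pieces} and Proposition \ref{prop:grid}, all their images are parallel. These images cover $D^\circ$, so each $y\in D^\circ$ has the splitting $\frac12(1\pm\sigma)y$. The rays are the case $C_2=\{0\}$.
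\end{proof}

\begin{proposition}\label{prop:product}
Let $\dim C\geq 3$ and $C=C_1\oplus C_2$ with nonzero summands.
\begin{enumerate}[(i)]
\item There is an additive bijection $a$ of $\R$ such that
\[
d_D(f(x),f(y))=|a(d_C(x,y))|
\]
whenever $x$ and $y$ lie on a unique line.
\item There is a decomposition $D=D_1\oplus D_2$ with $f(x_1+x_2)=f_1(x_1)+f_2(x_2)$, where $f_i\colon C_i^\circ\to D_i^\circ$ are preservers.
\end{enumerate}
\end{proposition}
\begin{proof}
One summand has dimension at least $2$. By Lemma \ref{lem:step}, every unique line therefore lies in a flat $\Phi$ with $N\geq 3$. Fix such a flat and a sign vector $h$. The sign vectors other than $\pm h$ span $\R^N$. So by (\ref{eq:transport}) the operators $T_\gamma$ agree for all the lines $\gamma(t)=z+th$. Thus
\[
f(z+th)=e^{a_h(t)\sigma_h}f(z)\qquad(z\in\R^N,\ t\in\R),
\]
and $a_h$ is an additive bijection. The span $S$ of $f(\Phi)$ is invariant under the $\sigma_h$, and they commute on $S$. Let $h_0=(1,\ldots,1)$ be the direction of the rays. By Theorem \ref{thm:pieces} we may take $a=a_{h_0}$ and $\sigma=\sigma_{h_0}$ to be the same for all these flats.

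Let $h\neq\pm h_0$. Partition the coordinates into three nonempty blocks, and let $h_i$ be $-1$ on the $i$th block and $1$ elsewhere. We can choose the blocks so that $h=\pm h_1$. Note that $h_0=h_1+h_2+h_3$. Fix $t\neq 0$ and put $c_i=|a_{h_i}(t)|>0$. On each joint eigenspace in $S$ we obtain
\[
c_0=\epsilon_1c_1+\epsilon_2c_2+\epsilon_3c_3,\qquad\epsilon_i=\pm1.
\]
Each $\epsilon_i$ takes both values, because $\sigma_{h_i}\neq\pm\sigma$ on $S$. If $\epsilon_1=\epsilon_2=-1$ on some eigenspace, then $c_3>c_1+c_2$, and $\epsilon_3$ is never $-1$. The same applies to the other pairs. So each of the three patterns with exactly one minus sign occurs, and $c_0=c_1=c_2=c_3$. This proves (i).

An additive function with the same absolute value as $a$ equals $\pm a$. So we can choose the signs of the $\sigma_h$ to make $a_h=a$. Let $\sigma'$ be the involution belonging to the twisted lines. It commutes with $\sigma$, and by Lemma \ref{lem:central} the projection $\pi=\frac14(\sigma+\sigma')^2$ gives a decomposition $D=\pi D\oplus(1-\pi)D$.

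We claim that $\pi f(x_1+x_2)$ does not depend on $x_2$. By Theorem \ref{thm:pieces} it suffices to move $x_2$ along unique lines. Multiplying $x_2$ by $e^{2t}$ has the effect of $e^{a(t)(\sigma-\sigma')}$ on $f(x)$, and $\pi(\sigma-\sigma')=0$.

For a type I line, consider the flat spanned by $x_1,p_2,q_2$, with the sign vectors $h=(1,1,-1)$ and $h'=(1,-1,1)$. As $h+h'=(1,1,1)+(1,-1,-1)$, we have $\sigma_h+\sigma_{h'}=\sigma+\sigma'$ on $S$. Moving $x_2$ along its line has the effect of $e^{a(t)(\sigma_h-\sigma_{h'})}$. On $S$ we have $(\sigma+\sigma')(\sigma_h-\sigma_{h'})=\sigma_h^2-\sigma_{h'}^2=0$, which proves the claim.

In the same way $(1-\pi)f(x_1+x_2)$ does not depend on $x_1$. So $f$ is a sum of bijections $f_1$ and $f_2$. They are preservers, because the unique lines of a summand are exactly the projections of the unique lines of the sum.
\end{proof}

\section{Preservers on indecomposable cones}
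In this section $C$ is indecomposable, $n\geq 3$, and $f\colon C^\circ\to D^\circ$ is a preserver. By Lemma \ref{lem:step} at least three unique lines pass through each point, so $\dim D\geq 3$. Proposition \ref{prop:product}, applied to $f^{-1}$, shows that $D$ is indecomposable. By Lemma \ref{lem:central}, $f$ maps rays onto rays. It therefore induces a bijection $g\colon\Sigma_C\to\Sigma_D$, and both $g$ and $g^{-1}$ map unique chords onto unique chords.

Fix an extreme vector $u$, and put $g_x(s)=g[x+su]$ for $x,x+su\in C^\circ$. By Lemma \ref{lem:step}, $g_x$ is a bijection from an interval containing $[0,\infty)$ onto a chord. Note that
\begin{equation}\label{eq:affine}
g_{(x+au)/b}(s)=g_x(a+bs)\qquad(a\geq 0,\ b>0).
\end{equation}
Our aim is to show that $g_x$ is projective.

Since $C$ is indecomposable, $V$ has a basis $v_1,\ldots,v_n$ of extreme vectors that are not multiples of $u$. Put $\Pi_i=\spn\{u,v_i\}$. A line $x+\R v_i$ is \emph{good} if it does not lie in $\Pi_i$. A plane contains at most two extreme rays, so $\Pi_i\cap\Pi_j=\R u$ for $i\neq j$. Hence, if $x\in\Pi_i\cap C^\circ$ and $j\neq i$, then $x+\R v_j$ is good and meets $\Pi_i$ only in $x$.

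For any extreme vector $v$ such that $x,u,v$ are linearly independent, Lemma \ref{lem:ruled} applies to
\begin{equation}\label{eq:web}
G(s,t)=g[x+su+tv],\qquad U=\{(s,t)\colon x+su+tv\in C^\circ\}.
\end{equation}

\begin{lemma}\label{lem:monotone}
Each $g_x$ is a homeomorphism onto its chord.
\end{lemma}
\begin{proof}
Pull back the order of the chord by $g_x$ to an order $\prec$ on $[0,\infty)$, oriented so that $0\prec 1$. By Lemma \ref{lem:ruled}(ii) it does not change as $x$ moves along a good line. A move in the direction $v_i$ inside $\Pi_i$ can be replaced by three good moves, by first adding and finally subtracting $v_j$. So $\prec$ does not depend on $x$.

By (\ref{eq:affine}), each map $s\mapsto a+bs$ is monotone for $\prec$. It is the square of a map of the same kind, so it is increasing. Hence $a\prec a+b$, and $\prec$ is the usual order. As $x$ is arbitrary, $g_x$ is monotone on its whole domain.
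\end{proof}

\begin{lemma}\label{lem:pencils}
Suppose that the map $G$ in (\ref{eq:web}) takes its values in a plane. Then the range of $t$ is a union of at most five intervals, on each of which the lines containing the $\ell_t$ are concurrent. The same holds for the $k_s$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:monotone}, applied to $u$ and $v$, the map $G$ is separately continuous. So $\ell_t$ and $k_s$ vary continuously, and so does their intersection $G(s,t)$. Let $p(t)=\lim_{s\to\infty}G(s,t)$, and let $q(t)$ be the other endpoint of $\ell_t$. Both depend continuously on $t$.

As in Step 1 of Proposition \ref{prop:grid}, $p(t)$ moves monotonically along a line segment. We are done if $p$ is constant. Otherwise let $I$ be the relative interior of its range, and let $J=p^{-1}(I)$. Then $J$ is an open interval, and $p$ is constant on each of the at most two remaining intervals.

The chords $\ell_t$ are disjoint, so for $t\in J$ the point $q(t)$ moves monotonically along the boundary of the plane section. Let $A$ be the interior of the arc $q(J)$, and let $J_0=J\cap q^{-1}(A)$. Then $q$ is constant on each of the at most two intervals that make up $J\setminus J_0$.

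All points of $I$ generate the same face. Since the $\ell_t$ are unique chords, every chord from $A$ to $I$ is therefore a unique chord. These chords form an open family, and it covers $O=\bigcup_{t\in J_0}\ell_t$. By invariance of domain, $O$ is open and connected and $g^{-1}$ is continuous on it. By Theorem \ref{thm:shiffman}, $g^{-1}$ is projective on $O$. The preimages of the $\ell_t$ all end at $[u]$, so the $\ell_t$ with $t\in J_0$ are concurrent.
\end{proof}

\begin{proposition}\label{prop:projective}
Each $g_x$ is projective. Consequently:
\begin{enumerate}[(i)]
\item $f$ is isometric on every type I line that has an extreme vector as one of its ends.
\item In (\ref{eq:web}) we have $G(s,t)=[B(s,t)]$ for a map $B\colon\R^2\to W$ that is affine in each variable.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $x\approx y$ if $g_y=A\circ g_x$ near $0$ for a projective map $A$ between the two lines. This is an equivalence relation on $C^\circ$. It has two properties.
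\begin{enumerate}[(a)]
\item If $x$ and $y$ lie on a good line, then $x+su\approx y+su$ for all but finitely many $s\geq 0$.
\item If two distinct points of a good line are equivalent, then all its points in $C^\circ$ are equivalent.
\end{enumerate}
Indeed, for $y=x+tv_i$ the map $g_y\circ g_x^{-1}$ sends $\ell_0$ to $\ell_t$ along the $k_s$. On a quadric it is projective. In a plane it is, by Lemma \ref{lem:pencils}, piecewise a central projection. This gives (a). Central projections from different centres are different maps. So $x\approx y$ if and only if the centres on the two sides of $s=0$ agree, and this condition does not involve $t$. This gives (b).

By a \emph{box} we mean a parallelepiped with edges parallel to the $v_i$. Take a small closed box in $C^\circ$ that misses all the $\Pi_i$. By (a), after a translation by some $su$ its vertices are equivalent. By (b), the whole box then lies in one class $R$.

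Now let $B\subseteq R$ be an open box, and let $B'\subseteq C^\circ$ be obtained by stretching $B$ in the direction $v_i$. Then $B'\setminus\Pi_i\subseteq R$ by (b). Applying (b) in another direction $v_j$ gives $B'\subseteq R$. So every open box in $C^\circ$ that meets the interior of $R$ lies in $R$. As $C^\circ$ is connected, $R=C^\circ$.

It follows that $g_y\circ g_x^{-1}$ is locally projective, and hence projective, on $g_x([0,\infty))$ for all $x$ and $y$. By (\ref{eq:affine}) there are projective maps $A_{a,b}$ with
\[
g_x(a+bs)=A_{a,b}\,g_x(s)\qquad(s\geq 0).
\]
The $A_{a,1}$ form a continuous one-parameter semigroup in $\mathrm{PGL}_2(\R)$. So $g_x(a)=A_{a,1}g_x(0)$ is smooth, and it has nonzero derivative at some $a>0$. The cross-ratio of four points $g_x(s_j)$ equals that of the points $g_x(a+bs_j)$. As $b\to 0$ the latter tends to the cross-ratio of the $s_j$. Thus $g_x$ is projective on $[0,\infty)$, and, since $x$ is arbitrary, on its whole domain.

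For (i), let $(p,q)$ be as in Lemma \ref{lem:step}, and let $f(x)=p'+q'$ be the splitting given by the image line. A projective map that sends $[p],[q],[x]$ to $[p'],[q'],[f(x)]$ sends $[e^tp+e^{-t}q]$ to $[e^tp'+e^{-t}q']$.

For (ii), note that $G$ is projective in each variable. On a quadric it is therefore a Segre map. In a plane the centres in Lemma \ref{lem:pencils} cannot change, so the $\ell_t$ and the $k_s$ form two pencils. Their line coordinates can be taken affine in $t$ and in $s$ respectively, and we let $B$ be their cross product.
\end{proof}

\section{Unique geodesics determine the metric}
It remains to control $f$ along the rays. A \emph{step} is a move from $y\in C^\circ$ to $y+su\in C^\circ$, where $u$ is an extreme vector. Its \emph{weight} is $1+sM(u/y)$. The weight of a sequence of steps is the product of their weights. Subdividing a step does not change its weight, and reversing it inverts the weight. A \emph{rectangle} is a closed sequence of steps through $y$, $y+su$, $y+su+tv$ and $y+tv$.

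Let $r$ be the least number of extreme vectors whose sum is an interior point. If $x=u_1+\dots+u_r\in C^\circ$ is such a sum, then $x-u_i\in\partial C$, and so
\begin{equation}\label{eq:frame}
M(u_i/x)=1\qquad(i=1,\ldots,r).
\end{equation}

\begin{lemma}\label{lem:lorentz}
If $n\geq 3$, $r=2$, and every rectangle has weight $1$, then $C$ is a Lorentz cone.
\end{lemma}
\begin{proof}
Extend $u_1,u_2$ to a basis $u_1,\ldots,u_n$ of extreme vectors. On each open box in $C^\circ$ with edges parallel to the $u_i$, the hypothesis gives a positive function $Q$, unique up to a factor, with
\begin{equation}\label{eq:Q}
Q(y+su_i)=(1+sM(u_i/y))\,Q(y).
\end{equation}
It is affine in each coordinate, so it is a polynomial. The polynomials of overlapping boxes are proportional. Hence a single polynomial $Q$, positive on $C^\circ$, satisfies (\ref{eq:Q}) throughout $C^\circ$.

The polynomial $Q(\lambda y)$ also satisfies (\ref{eq:Q}), so $Q$ is homogeneous. By (\ref{eq:frame}) and Euler's identity at $u_1+u_2$, its degree is $2$. As $y$ approaches $\partial C$ we have $\sum_iM(u_i/y)\to\infty$, while $\partial_{u_i}Q(y)=M(u_i/y)Q(y)$ stays bounded. So $Q$ vanishes on $\partial C$, and $C^\circ$ is a component of $\{Q>0\}$. Since $C$ contains no line, $Q$ is nondegenerate and has exactly one positive square.
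\end{proof}

Call two points \emph{linked} if they are joined by finitely many segments of type I unique lines. In a Lorentz cone every chord is unique, and the linked classes are the multiples of the hyperboloid sheet $H$, on which $d_C$ is the hyperbolic metric.

\begin{lemma}\label{lem:linked}
If $n\geq 3$ and $C$ is not a Lorentz cone, then any two points of $C^\circ$ are linked.
\end{lemma}
\begin{proof}
By (\ref{eq:step}), a sequence of steps of weight $w$ from $x$ to $y$ links $x$ to $w^{-1/2}y$. So it suffices to find one point $x$ that is linked to all its positive multiples. The $\lambda$ for which $x$ is linked to $\lambda x$ form a group, and it is enough that this group contain a nontrivial interval.

If $r\geq 3$, take $x$ as in (\ref{eq:frame}) and multiply $u_1,\ldots,u_r$ in turn by $e^t$. Each step has weight $e^t$, so $x$ is linked to $e^{(1-r/2)t}x$. If $r=2$, some rectangle has weight different from $1$, by Lemma \ref{lem:lorentz}. Shrinking it towards a vertex $x$ gives an interval of weights.
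\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ and $D$ be finite-dimensional closed cones with nonempty interior, with $\dim C\geq 3$. Let $f\colon C^\circ\to D^\circ$ be a bijection such that $f$ and $f^{-1}$ map unique geodesic lines onto unique geodesic lines.
\begin{enumerate}[(i)]
\item If $C$ is neither simplicial nor a Lorentz cone, then $f$ is an isometry.
\item If $C=\R^n_+$, then $f=I\circ E$, where $I$ is an isometry and $E(x)_i=\exp a(\log x_i)$ for an additive bijection $a$ of $\R$.
\item If $C$ is a Lorentz cone, then $f=I\circ R$, where $I$ is a linear isomorphism and $R(\lambda h)=\theta(\lambda)h$ for $h\in H$ and $\lambda>0$, with $\theta$ a bijection of $(0,\infty)$.
\end{enumerate}
Conversely, all these maps are preservers.
\end{theorem}
\begin{proof}
The converse is clear from the description of the unique lines. We shall use that a preserver that is isometric on every unique line is an isometry. This follows from Theorem \ref{thm:pieces}, applied in $C$ and in $D$.

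\emph{Decomposable cones.} Let $a$ be as in Proposition \ref{prop:product}. If $C=\R^n_+$, then $f\circ E^{-1}$ is isometric on every unique line, which gives (ii). If $C$ is not simplicial, write $C=C_1\oplus C_2$ with $C_1$ indecomposable of dimension at least $3$. By Proposition \ref{prop:projective}(i), $f_1$ is isometric on some unique line. The two components of a unique line in $D_1\oplus D_2$ move with equal speed, so $|a(t)|=|t|$ for all $t$. Thus $f$ is an isometry.

\emph{Lorentz cones.} For indecomposable $C$, the map $f$ preserves rays and linked classes. By Lemma \ref{lem:linked}, $C$ is then a Lorentz cone if and only if $D$ is. In that case Proposition \ref{prop:projective}(i) shows that $f$ maps $H$ isometrically onto a hyperboloid in $D$. This isometry extends to a linear isomorphism $I$. The preserver $I^{-1}\circ f$ leaves each ray invariant and permutes the hyperboloids, which gives (iii).

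\emph{The remaining cones.} Let $C$ be indecomposable and not a Lorentz cone. Define $a_x$ by $f(e^tx)=e^{a_x(t)}f(x)$. By (\ref{eq:transport}) it is the same for linked points. By Lemma \ref{lem:linked} it is therefore a single function $a$, which is an additive bijection. Put $b(t)=(a(t)-t)/2$. For a step from $y$ to $y+su$ of weight $e^t$, equation (\ref{eq:step}) and Proposition \ref{prop:projective}(i) give
\begin{equation}\label{eq:key}
f(y+su)=e^{b(t)}(e^tp'+q'),
\end{equation}
where $f(y)=p'+q'$ and $p',q'\in\partial D\setminus\{0\}$ do not depend on $s$. We claim that $|a(t)|\leq|t|$ for all $t$.

Suppose that $r\geq 3$, and let $t>0$. Pass from $x=u_1+\dots+u_r$ to $e^tx$ in $r$ steps of weight $e^t$. Let $\varphi$ be a nonzero positive functional on $D$. By (\ref{eq:key}), each step increases $\log\varphi\circ f$ by an amount between $b(t)$ and $b(t)+t$. The total increase is $a(t)=2b(t)+t$. Choosing $\varphi$ to vanish on the vector $q'$, and then on the vector $p'$, of the first step gives
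\[
rb(t)+t\leq 2b(t)+t\leq rb(t)+(r-1)t.
\]
Hence $-t\leq b(t)\leq 0$, which is the claim.

Suppose that $r=2$. By Lemma \ref{lem:lorentz} there is a rectangle of weight different from $1$, with a vertex $x$ and directions $u,v$. By continuity we may assume that $x,u,v$ are linearly independent. Proposition \ref{prop:projective}(ii) gives $f(x+su+tv)=\lambda(s,t)B(s,t)$ for a nonzero scalar function $\lambda$.

Along a step, both $B$ and the vector in brackets in (\ref{eq:key}) are affine functions of the step length, with linearly independent coefficients. They are proportional at each point, so their ratio is constant. Hence a step of weight $w$ multiplies $\lambda$ by $e^{b(\log w)}$. Going around a rectangle of weight $w$ gives $b(\log w)=0$. Shrinking our rectangle shows that the additive function $b$ vanishes on an interval. So $b=0$, and the claim holds in this case too.

The claim also applies to $f^{-1}$ and $a^{-1}$. Hence $a(t)=t$ for all $t$, or $a(t)=-t$ for all $t$. Accordingly (\ref{eq:key}) reads
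\[
f(y+su)=e^tp'+q'\quad\mbox{or}\quad f(y+su)=p'+e^{-t}q'.
\]
Every element of $C$ is a sum of extreme vectors. So $f$ is either order-preserving and homogeneous of degree $1$, or order-reversing and homogeneous of degree $-1$. In both cases it is nonexpansive. The same is true of $f^{-1}$, so $f$ is an isometry.
\end{proof}

The restriction $\dim C\geq 3$ is needed. In dimension two the unique lines form a single grid, and its two families can be permuted arbitrarily.

Walsh \cite{Wa1} proved that a surjective isometry between finite-dimensional cones is the direct sum of a linear isomorphism and a gauge-reversing bijection, and that cones related by a gauge-reversing bijection are symmetric and linearly isomorphic. Here gauge-reversing means that $M(f(x)/f(y))=M(y/x)$. Together with Theorem \ref{thm:main} this describes all preservers, and it shows that the unique geodesics determine the cone.

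\begin{corollary}
Two finite-dimensional cones are linearly isomorphic if and only if there is a bijection between their interiors that matches up their unique geodesic lines. If the cones are strictly convex and of dimension at least $3$, every such bijection is projectively linear.
\end{corollary}
\begin{proof}
In dimensions one and two there is only one cone, and it is recognized by the number of unique lines through a point. In higher dimensions Theorem \ref{thm:main} provides an isometry, and Walsh's theorem applies.

A strictly convex cone of dimension at least $3$ is indecomposable and has $r=2$. If it is not a Lorentz cone, the proof above shows that $f$ and $f^{-1}$ are order-preserving and homogeneous. Such a map is linear \cite{NS1}. For Lorentz cones use (iii).
\end{proof}

We also obtain the characterization of simplicial cones in \cite{LR1} without reference to distances.

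\begin{corollary}
A finite-dimensional cone $C$ is simplicial if and only if there is a bijection $F$ from $C^\circ$ onto a normed space that matches up the unique geodesic lines.
\end{corollary}
\begin{proof}
A simplicial cone is isometric to $(\R^n,\|\cdot\|_\infty)$. Conversely, let $F$ be given. We may assume that $n\geq 3$. Take a point $x$ on a type I line $\ell$. The line $F(\ell)$ is straight, so the dilations about $F(x)$ give infinitely many preservers of $C^\circ$ that fix $x$, leave $\ell$ invariant, and differ on $\ell$. If $C$ were not simplicial, they would all be isometric on $\ell$, by Theorem \ref{thm:main}. But only two isometries of a line fix a given point.
\end{proof}

Theorem \ref{thm:main} fails in infinite dimensions. In the positive cone of $C([0,1])$, for instance, the only unique lines are the rays. We do not know whether it has an infinite-dimensional analogue for bijections that preserve all geodesics. Nor do we know which bijections merely preserve the relation of being connected by a unique geodesic.

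\end{document}
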